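\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\phi}{\varphi}
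\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\begin{center}
{\Large\bf Deformation limits of LCK manifolds with potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An LCK manifold with potential is a compact complex manifold covered by a
K\"ahler manifold with a positive global potential which the deck group
rescales. Vaisman manifolds and Hopf manifolds are examples. This class is open
under deformations, but not closed. We consider a holomorphic family of compact
complex manifolds in which {\bf just one} fiber is assumed to be LCK with
potential. We prove that every fiber with pseudo-effective canonical bundle is
an elliptic Seifert bundle over a Moishezon orbifold. As an application, we show
that the plurigenera can jump only at a Seifert fiber of dimension at least 4
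whose base is non-projective and violates the Reid--Tai condition. In
particular, they are constant in any smooth family of LCK manifolds with
potential. This contains the conjecture of Ornea and Verbitsky on the Kodaira
dimension of Vaisman manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

A complex manifold is {\bf locally conformally K\"ahler} (LCK) when one of its
coverings carries a K\"ahler form on which the deck group acts by scalars. If
this form has a positive potential with the same property, the manifold is
{\bf LCK with potential}. In dimension at least 3, the compact ones are the
complex submanifolds of linear Hopf manifolds (\cite{OV2}). They occupy the
place in LCK geometry which projective manifolds occupy in K\"ahler geometry.
The submanifolds of diagonal Hopf manifolds are the {\bf Vaisman manifolds}.

Two basic facts are known about families of projective manifolds. A smooth limit
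of projective manifolds is Moishezon (see \cite{Po,Ba,RT}), and the plurigenera
are constant, the limit fibers included (\cite{Si,Ta,RT}). The plurigenera are
also constant in families of surfaces (\cite{Ii}) and of K\"ahler manifolds
(\cite{LPWZ,HL}), but they can jump for non-K\"ahler threefolds (\cite{Na}).
For recent results on families with one K\"ahler fiber, see \cite{LS}.

In \cite{OV1}, Ornea and Verbitsky computed the Kodaira dimension of a Vaisman
manifold. They conjectured that it is constant in a smooth family in which all
fibers are Vaisman. However, a small deformation of a Vaisman manifold is in
general only LCK with potential, and a limit of Vaisman manifolds may have no
LCK metric at all (Example \ref{ex_limit}). In this paper we assume that one
fiber is LCK with potential, and allow the others to be arbitrary.

The main result is Theorem \ref{main}. It says that a fiber $M_0$ with
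pseudo-effective canonical bundle carries an action of an elliptic curve with
finite stabilizers, and that the quotient is a Moishezon orbifold. Over a
curve, this action extends to the neighbouring fibers after a base change. The
theorem applies to every fiber which has a pluricanonical form, and these are
the only fibers at which the Kodaira dimension could jump. If the given LCK
fiber has non-negative Kodaira dimension, it applies to all fibers
(Corollary \ref{cor_all}).

In the projective case, one controls the limit by bounding the volumes of
divisors. This method is not available here. The relevant divisors are
homologous to zero, and the volumes of such divisors can diverge. This happens
when blown-up Hopf surfaces degenerate to Kato surfaces, and then the algebraic
dimension can drop in the limit (\cite{FP}). The elliptic curves cause a second
difficulty, because a limit of periodic flows need not be periodic, even after
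a change of speed (compare \cite{Su}).

Our proof compares two rates of growth. Let $t$ be the parameter of the family.
In Section \ref{sec_fam} we show that the K\"ahler cover keeps enough
automorphic functions as $t\to0$, with divisors of size at most
$\log|t|^{-1}$. Outside of a set of small measure, level curves built from such
functions have area bounded by a power of $\log|t|^{-1}$
(Section \ref{sec_level}). On the other hand, a pseudo-effective canonical
bundle provides an invariant measure on $M_0$. It forces the flows on $M_t$ to
be recurrent up to time $|t|^{-1/2}$. The two estimates are compatible only if
every vector field drifts along the $\Z$-cover (Section \ref{sec_vf}). The
main theorem follows from this in Section \ref{sec_main}.

Section \ref{sec_kod} treats the plurigenera. There we use the extension
theorems of \cite{Ta,RT,BP,HMX} and, in one case, that of \cite{HL}.

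Two questions are left open. We do not describe the limit fibers whose
canonical bundle is not pseudo-effective; their plurigenera vanish. We also do
not prove the invariance of plurigenera in the remaining case named in the
abstract (Conjecture \ref{conj}).

\section{Preliminaries}

Our reference for LCK geometry is \cite{OV3}. The manifolds $M$, $M_t$ are
compact, connected, of complex dimension $n\geq3$. A {\bf family} is a proper
holomorphic submersion with connected fibers.

\subsection{LCK manifolds with potential}

\begin{definition}
A manifold $M$ is {\bf LCK with potential} if it has a connected $\Z$-cover
$\tilde M$, with deck generator $\gamma$, and a smooth strictly
plurisubharmonic function $\psi>0$ on $\tilde M$ such that
$\gamma^*\psi/\psi$ is a constant smaller than $1$.
\end{definition}

Allowing other deck groups gives the same class of complex manifolds
(\cite{OV3}). The function $\psi$ stays strictly plurisubharmonic when the
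complex structure is perturbed. Hence the small deformations of $M$ are LCK
with potential, with the same cover and the same generator.

\begin{theorem}\label{embed}
(\cite{OV2}) In this situation there is a closed holomorphic embedding
$\iota:\tilde M\to\C^N\setminus0$ with $\iota\circ\gamma=A\circ\iota$, where
$A\in\operatorname{GL}(N,\C)$ has all its eigenvalues in the open unit disc.
\qed
\end{theorem}

\begin{definition}
A holomorphic form $\alpha$ on a $\Z$-cover $\tilde M$ is {\bf automorphic with
factor $\lambda$} if $\gamma^*\alpha=\lambda\alpha$. The automorphic functions
with factor $\lambda$ form a space $\cO(\tilde M)_\lambda$. They are the
sections of the flat line bundle
$L_\lambda=(\tilde M\times\C)/\big((x,w)\sim(\gamma x,\lambda w)\big)$.
A space of holomorphic functions on $\tilde M$ is {\bf full} if it contains
$f_1,\dots,f_n$ with $df_1\wedge\dots\wedge df_n\not\equiv0$.
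\end{definition}

\subsection{Vaisman manifolds and Seifert bundles}

A Vaisman manifold has a canonical foliation by complex curves. When $A$ is
diagonal with entries $\alpha_i$, it is generated by
$\sum\log|\alpha_i|\,z_i\partial_{z_i}$ (see \cite{OV1}). The manifold is
{\bf quasi-regular} if the leaves are compact, and {\bf regular} if in addition
they have trivial holonomy.

\begin{definition}
An {\bf elliptic Seifert bundle} is a compact complex manifold $M$ with a
holomorphic action of an elliptic curve $E$ with finite stabilizers. Its
{\bf base} is the orbifold $M/E$.
\end{definition}

We use the same letter for a holomorphic vector field $v$ on $M$ and for its
lift to $\tilde M$. Its holomorphic flow is written $\exp(zv)$, $z\in\C$.

\begin{lemma}\label{euler}
Let $M$ be LCK with potential. Then $h^0(TM)\geq1$. If $h^0(TM)=1$, then $M$ is
quasi-regular Vaisman. Moreover, there are a number $0<|\lambda|<1$, an integer
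$d>0$ and a field $\zeta\in H^0(TM)$ such that $\cO(\tilde M)_\lambda$ is full,
$\zeta f=f$ for all $f\in\cO(\tilde M)_\lambda$, and
\begin{equation}\label{periods}
\exp(2\pi\I d\,\zeta)=\Id,\qquad \exp(d\log\lambda\cdot\zeta)=\gamma^d
\qquad\text{on }\tilde M.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $V=\iota(\tilde M)\cup\{0\}$ spans $\C^N$. This set is
analytic by the Remmert--Stein theorem. Let $\cG$ be the Zariski closure of
$\langle A\rangle$. We use the jet argument of \cite{OV1}. The image of the
ideal of $V$ in each space of jets at $0$ is $A$-invariant, hence
$\cG$-invariant. By Krull's theorem, $\cG$ preserves the germ of $V$. It
commutes with the contraction $A$, so it preserves $V$. Therefore
$0\neq\Lie\cG\subset H^0(TM)$.

Suppose that $h^0(TM)=1$. The semisimple part of $A$ has infinite order, so the
unipotent part is trivial. In suitable coordinates $A$ is diagonal, and the
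identity component of $\cG$ is $\{\diag(q^{a_i}):q\in\C^*\}$ with $a_i\in\Z$.
Write $A^k=\diag(e^{a_i\ell})$ for some $k>0$. Since $A$ is a contraction, we
may take $a_i>0$ and $\operatorname{Re}\ell<0$. Thus $M$ is quasi-regular
Vaisman. Put
\[
a=\prod a_i,\qquad d=ka,\qquad\lambda=e^{a\ell},\qquad
\zeta=\frac1d\sum a_iz_i\partial_{z_i}.
\]
Then \eqref{periods} holds. The functions $z_i^{d/a_i}$ lie in
$\cO(\tilde M)_\lambda$, which is therefore full. This finite-dimensional space
splits into weight spaces of $\C^*$. A weight $w$ satisfies
$e^{w\ell}=\lambda^k=e^{d\ell}$, hence $w=d$.
\end{proof}

\begin{example}\label{ex_limit}
Let $X_t$ be the simultaneous resolution of a family of smooth quartic surfaces
which acquires a node at $t=0$. Let $M_t$ be the $\C^*$-bundle of $\cO(-1)$
over $X_t$, divided by multiplication by $1/2$. For $t\neq0$ it is Vaisman.
The manifold $M_0$ has $b_1=1$, so it is not K\"ahler. It contains a surface
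${\mathbb P}^1\times E$ to which $H^1(M_0,\R)$ restricts injectively. By
Vaisman's theorem (\cite{Va}), the Lee form of an LCK metric on $M_0$ would be
exact on this surface, hence exact on $M_0$. So $M_0$ is not LCK.

One can also start from the families of \cite{Li}, in which manifolds with
ample canonical bundle converge to a non-K\"ahler Moishezon manifold, and use
the anticanonical bundle. This gives a limit of Vaisman manifolds which is a
Seifert bundle over a non-projective base.
\end{example}

\section{Automorphic functions in families}\label{sec_fam}

In Sections \ref{sec_fam}--\ref{sec_main}, $\pi:\cM\to\Delta$ is a family over
the unit disc, and one of its fibers is LCK with potential. The $\Z$-cover of
this fiber extends to a cover $\tilde\cM\to\cM$ with generator $\gamma$. We fix
an uncountable set $U\subset\Delta$ such that $(\tilde M_t,\gamma)$ has a
potential for all $t\in U$. The set $U$ may be far from $0$. The aim of this
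section is to carry automorphic functions from $U$ to parameters close to $0$.

For $\vec\lambda=(\lambda_1,\dots,\lambda_N)\in(\C^*)^N$, put
\[
W(t,\vec\lambda)=\ker\prod_i(\gamma^*-\lambda_i)\subset\cO(\tilde M_t).
\]
This is the space of sections of a flat bundle on $M_t$, whose monodromy is the
companion matrix of $\prod(x-\lambda_i)$. By Grauert's theorems (\cite{BS}),
the sets $\{\dim W\geq p\}$ are analytic in $\Delta\times(\C^*)^N$. Over a
reduced subspace on which $\dim W$ is constant, the spaces $W$ form a
holomorphic vector bundle. In particular, the set
\[
\Sp=\{(t,\lambda):\ \cO(\tilde M_t)_\lambda\neq0\}\subset\Delta\times\C^*
\]
is analytic. If $|\lambda|=1$ and $f\in\cO(\tilde M_t)_\lambda$, then $|f|$
attains its maximum, so $f$ is constant. Hence $\Sp$ has no point with
$|\lambda|=1$ and $\lambda\neq1$, and $\dim\Sp\leq1$.

\begin{lemma}\label{growth}
Let $S\subset\Delta\times(\C^*)^N$ be a closed irreducible analytic subset on
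which $t$ is not constant. Assume that $(t,\lambda_i)\in\Sp$ on $S$ for all
$i$, and that all $|\lambda_i|<1$ at some point of $S$. Then there are
$c_0,C>0$ with the following properties.
\begin{description}
\item[(i)] $|\lambda_i|<1$ on $S$, and $|\lambda_i|\leq e^{-c_0}$ on
$S\cap\{|t|\leq1/2\}$.
\item[(ii)] Every dense subset of $S$ contains points with $t\neq0$ arbitrarily
small and $\big|\log|\lambda_i|\big|\leq C\log|t|^{-1}$ for all $i$.
\end{description}
\end{lemma}

\begin{proof}
The map $(t,\lambda_i)$ sends $S$ into an irreducible component $\Sigma$ of
$\Sp$. If $\lambda$ is not constant on $\Sigma$, its image is open and
connected. It meets the unit circle at most in the point $1$, so it does not
meet the circle at all. In either case $|\lambda|<1$ on $\Sigma$. Since
$\Sigma$ is closed in $\Delta\times\C^*$, we obtain (i).

If $S$ has a point over $t=0$, then (ii) is clear. Assume that it has none.
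Choose $x\in S$ and $\rho$ with $|t(x)|<\rho<1$. For a large integer $k$, the
holomorphic function $g=(\rho/t)^k\prod\lambda_i$ satisfies $|g(x)|>1$. On the
set $S_+=\{|g|\geq1\}\subset S$ we have $|t|<\rho$ and
$\prod|\lambda_i|\geq|t|^k$.

Suppose that $t$ is bounded away from $0$ on $S_+$. Then $S_+$ is compact, and
$|g|$ attains its maximum on $S$. So $g$ is constant and $S=S_+$ is compact,
which is impossible because $t$ is not constant. Hence $S_+$ has points with
$t$ arbitrarily small. A small perturbation moves them into the given dense
subset.
\end{proof}

\begin{proposition}\label{full}
There are $N$ and $c_0,C>0$ such that, for some arbitrarily small $t\neq0$,
there is a full space $W(t,\vec\lambda)$ with
\[
c_0\leq-\log|\lambda_i|\leq C\log|t|^{-1},\qquad i=1,\dots,N.
\]
\end{proposition}

\begin{proof}
Let $Z_{N,p}\subset\Delta\times(\C^*)^N$ be the analytic set where
$\dim W\geq p$ and all $(t,\lambda_i)$ belong to $\Sp$. For $t\in U$, let
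$\vec\lambda$ consist of the eigenvalues, with multiplicities, of the operator
$A$ of Theorem \ref{embed}, taken with $N$ minimal. Then $W(t,\vec\lambda)$ is
full, and $(t,\vec\lambda)\in Z_{N,p}\setminus Z_{N,p+1}$ for some $p$.

The sets $Z_{N,p}$ have countably many irreducible components altogether. Hence
one component $S\subset Z_{N,p}$ contains such points for uncountably many $t$.
The spaces $W$ form a vector bundle over $S\setminus Z_{N,p+1}$. The full ones
correspond to a non-empty Zariski open subset of $S\setminus Z_{N,p+1}$, which
is dense in $S$. Now apply Lemma \ref{growth}.
\end{proof}

\section{Level sets of automorphic functions}\label{sec_level}

The size of an intersection of analytic hypersurfaces is not controlled by the
sizes of the hypersurfaces (\cite{CS}). Bounds do exist for suitably coarse
counts (see \cite{BPP}). We need an elementary estimate in the same spirit,
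which holds outside of a set of small measure.

\subsection{Oscillation of automorphic forms}

Fix a Hermitian metric on $\cM$ and a smooth function $\phi:\tilde\cM\to\R$
with $\phi\circ\gamma=\phi+1$. Let $B_r\subset\C^n$ be the ball of radius $r$
around $0$. Choose finitely many relatively compact charts
$B_{10}\times\{|t|<t_1\}$ of $\cM$, compatible with $\pi$, such that the balls
$B_1$ cover $M_t$ for small $t$. We lift the charts and the metric to
$\tilde\cM$. From now on $t$ is small, and $C$ denotes constants which do not
depend on $t$ or on the forms considered.

Let $\alpha\neq0$ be an automorphic form on $\tilde M_t$ with factor $\lambda$.
The function $\log|\alpha|-\phi\log|\lambda|$ descends to $M_t$. We subtract
its maximum and call the result $u_\alpha$.

\begin{definition}
A holomorphic form $\alpha$ on a chart is {\bf $(\epsilon,r)$-steady} at $x$ if
$\alpha(x)\neq0$ and $\|\alpha(y)-\alpha(x)\|\leq\epsilon\|\alpha(x)\|$ for all
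$y\in B(x,r)$. Here $\|\cdot\|$ is the Euclidean norm of the coefficients.
\end{definition}

For an automorphic form, this does not depend on the lift of the chart.

\begin{lemma}\label{steady}
Let $\Lambda\geq\max(1,|\log|\lambda||)$. Then
\begin{description}
\item[(i)] $\|u_\alpha\|_{L^2(M_t)}\leq C\Lambda$;
\item[(ii)] for $0<4r<\epsilon<1$, the set of points of a ball $B_1$ at which
$\alpha$ is not $(\epsilon,r)$-steady has volume at most $Cr\Lambda/\epsilon$.
\end{description}
\end{lemma}

\begin{proof}
{\bf Step 1:} On each chart, subtract a constant from $\log\|\alpha\|$ to obtain
a plurisubharmonic function $\psi$ with $|\psi-u_\alpha|\leq C\Lambda$. In
particular, $\psi\leq C\Lambda$. Suppose that $u_\alpha(x)\geq-C\Lambda$ at
some $x\in B_1$. The mean value inequality on $B(x,5)$ then gives
$\|\psi\|_{L^1(B_4)}\leq C\Lambda$. It follows that every ball $B_1$ which
meets this one in $M_0$ also contains a point with $u_\alpha\geq-C\Lambda$,
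for a larger $C$. We start at a maximum of $u_\alpha$ and reach all charts in
finitely many steps. The standard interior estimates for plurisubharmonic
functions (\cite[Chapters III, IV]{Ho}) now give
\[
\|\psi\|_{L^2(B_3)}+\|\nabla\psi\|_{L^1(B_3)}
\leq C\|\psi\|_{L^1(B_4)}\leq C\Lambda .
\]
This proves (i).

\step2 Put $s=4r/\epsilon$, and let $\psi_s\geq\psi$ be the radial
mollification of $\psi$ at scale $s$. Then
\[
\sup_{B(x,s)}\psi\leq\sup_{B(x,s)}\psi_s
\leq\psi_s(x)+Cs^{1-2n}\int_{B(x,2s)}|\nabla\psi|.
\]
Also $\|\psi_s-\psi\|_{L^1(B_1)}\leq s\|\nabla\psi\|_{L^1(B_3)}$. Therefore
\[
\int_{B_1}\Big(\sup_{B(x,s)}\psi-\psi(x)\Big)\,dx\leq Cs\Lambda .
\]
So, outside of a set of volume $Cs\Lambda$, we have
$\|\alpha\|\leq3\|\alpha(x)\|$ on $B(x,s)$. At such a point the Schwarz lemma
gives $\|\alpha(y)-\alpha(x)\|\leq4\|\alpha(x)\|\,|y-x|/s$. This proves (ii).
\end{proof}

\subsection{Steady flags}

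In the next lemma there is no lower bound on the size of the forms. The
functions may be arbitrarily close to being dependent.

\begin{lemma}\label{flag}
There is $\epsilon_n>0$ with the following property. Let $g_1,\dots,g_{n-1}$ be
holomorphic on $B(x,r)\subset\C^n$. Assume that the forms
$\eta_k=dg_1\wedge\dots\wedge dg_k$, $1\leq k\leq n-1$, are
$(\epsilon_n,r)$-steady at $x$. Then the curve
\[
\{y\in B(x,r/\sqrt n):\ g_k(y)=g_k(x)\text{ for all }k\}
\]
has area at most $2\pi r^2$.
\end{lemma}

\begin{proof}
We may assume that $x=0$ and $g_k(0)=0$. After a unitary change of coordinates
and a rescaling of each $g_k$, we have $\eta_k(0)=dz_1\wedge\dots\wedge dz_k$
for all $k$. Let $D\subset\C$ be the disc of radius $\rho=r/\sqrt n$, and put
$Y_k=\{g_1=\dots=g_k=0\}\cap D^n$.

We show by induction that $Y_k$ is a holomorphic graph over the polydisc
$D^{n-k}$ of the last $n-k$ variables. This is trivial for $k=0$. Assume it for
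$k$, and regard $g_{k+1}|_{Y_k}$ as a function $g$ on $D^{n-k}$. By Cramer's
rule,
\[
\frac{\partial g}{\partial z_l}
=\frac{\eta_{k+1}(\partial_1,\dots,\partial_k,\partial_l)}
{\eta_k(\partial_1,\dots,\partial_k)}=\delta_{l,k+1}+O(\epsilon_n),
\qquad l>k.
\]
Hence $|g-z_{k+1}|<\rho/2$ on $D^{n-k}$ if $\epsilon_n$ is small. By Rouch\'e's
theorem, for each value of $(z_{k+2},\dots,z_n)$ the function $g$ has exactly
one zero $z_{k+1}\in D$, and it is simple. So $Y_{k+1}$ is a graph.

Thus $Y_{n-1}$ is a graph over $D$. Its tangent line $\ker\eta_{n-1}$ has slope
$O(\epsilon_n)$, so its area is at most $2\pi\rho^2$. Finally,
$B(0,\rho)\subset D^n$.
\end{proof}

\section{Holomorphic vector fields near the limit fiber}\label{sec_vf}

In this section we assume that $K_{M_0}$ is {\bf pseudo-effective}. This means
that $M_0$ has a non-zero measure which is locally $e^\psi$ times the Lebesgue
measure of holomorphic coordinates, with $\psi$ plurisubharmonic. For example,
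$|\sigma|^{2/m}$ is such a measure when $0\neq\sigma\in H^0(K_{M_0}^m)$.

\subsection{An almost invariant measure}

Consider all measures of this kind with total mass $1$. Their densities are
uniformly bounded, by the mean value inequality. Their regularized upper
envelope is Tsuji's supercanonical measure (\cite{Ts}). We rescale it to have
mass $1$ and call it $\mu$. It is invariant under all automorphisms of $M_0$.
Its local densities are bounded and plurisubharmonic, hence their gradients are
locally in $L^2$. Using a smooth trivialization of the family, we regard $\mu$
as a measure on each $M_t$.

Let $v$ be a holomorphic vector field near $M_0$, tangent to the fibers of
$\pi$. In the trivialization, $v_t-v_0=O(|t|)$ in the $C^1$-norm. Since
$\Lie_{v_0}\mu=0$, the density of $\Lie_{v_t}\mu$ has $L^2$-norm $O(|t|)$.
Therefore
\begin{equation}\label{parts}
\Big|\int_{M_t}v(u)\,d\mu\Big|\leq C|t|\,\|u\|_{L^2}
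\end{equation}
for smooth $u$. By approximation, this holds for all $u\in W^{1,1}\cap L^2$.
Apply \eqref{parts} and its conjugate to $u=g\circ\exp(szv)$ with $g$ smooth
and $|g|\leq1$, and integrate over $s\in[0,1]$. We obtain
\begin{equation}\label{almost}
\big|\mu\big(\exp(zv)^{-1}\Omega\big)-\mu(\Omega)\big|\leq C|z|\,|t|
\end{equation}
for every Borel set $\Omega\subset M_t$ and every $z\in\C$.

\begin{definition}
The function $v(\phi)$ is $\gamma$-invariant. The {\bf drift} of $v$ is the
number $c(v)=\int_{M_0}v(\phi)\,d\mu$.
\end{definition}

\begin{lemma}\label{weight}
Let $0\neq f\in\cO(\tilde M_t)_\lambda$ satisfy $vf=bf$ with $b\in\C$. Then
\[
\big|b-2c(v)\log|\lambda|\big|\leq C|t|\max(1,|\log|\lambda||).
\]
\end{lemma}

\begin{proof}
We have $u_f\in W^{1,1}\cap L^2$, and $v(u_f)=b/2-v(\phi)\log|\lambda|$ almost
everywhere. Also $\int_{M_t}v(\phi)\,d\mu=c(v)+O(|t|)$. Now use \eqref{parts}
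and Lemma \ref{steady} (i).
\end{proof}

\subsection{The drift does not vanish}

\begin{proposition}\label{drift}
If $v|_{M_0}\not\equiv0$, then $c(v)\neq0$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Assume that $c(v)=0$. Take a very small $t\neq0$ and a full space
$W=W(t,\vec\lambda)$ as in Proposition \ref{full}. Put
\[
\Lambda=C_1\log|t|^{-1},\qquad R=|t|^{-1/2},
\]
where $C_1$ is fixed so that $n|\log|\lambda_i||\leq\Lambda$ for all $i$.

The operators $v$ and $\gamma^*$ act on $W$ and commute. Choose a basis
$f_1,\dots,f_p$ such that both preserve all the subspaces
$\langle f_1,\dots,f_i\rangle$. Let $F$ be the column of the $f_i$. Then
$vF=QF$, where $Q$ is a lower triangular matrix with diagonal entries $b_i$.
Every eigenspace of $v$ contains an eigenvector of $\gamma^*$, so we can
arrange that $|b_1|=\max|b_i|$. Lemma \ref{weight} gives
$|b_1|\leq C|t|\Lambda$. For $t$ small enough,
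\begin{equation}\label{slow}
2R\,|b_1|<1.
\end{equation}

\step2 Let $J$ be the set of indices $i$ such that $df_i$ is not a combination
of $df_1,\dots,df_{i-1}$ at a general point. It has $n$ elements, because $W$
is full. For $i\in J$, put
\[
\omega_i=\bigwedge_{l\in J,\ l\leq i}df_l .
\]
These forms are non-zero. They are automorphic, because $\gamma^*$ is
triangular.

Since $W$ is full and $v_t\neq0$, there is a least index $j$ such that
$h:=vf_j\neq0$. Then $j\in J$, and $h$ is automorphic. There are two cases.
\begin{description}
\item[(a)] $b_1\neq0$. Then $j=1$ and $h=b_1f_1$.
\item[(b)] All $b_i$ vanish. Then $h\in\langle f_1,\dots,f_{j-1}\rangle$, and
$vh=0$.
\end{description}
Consider the following $n$ non-zero automorphic forms:
\begin{equation}\label{list}
h;\qquad\omega_i\quad(i\in J,\ i<j);\qquad
i_v\omega_i\quad(i\in J,\ i>j).
\end{equation}
The factor of each is a product of at most $n$ of the numbers $\lambda_i$. So
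Lemma \ref{steady} applies to them with our $\Lambda$.

Fix a small $\epsilon>0$, depending only on $n$. For $\delta>0$, put
$r=\delta/\Lambda$. Let $\Omega\subset M_t$ be the set of points $x$ such that
\begin{itemize}
\item the forms \eqref{list} are $(\epsilon,r)$-steady at $x$, in each chart
with $x\in B_1$;
\item $u_{f_1}(x)\geq-\Lambda/\delta$ and $|v(x)|\geq\delta$.
\end{itemize}
The measure $\mu$ has bounded density, and the zero set of $v_0$ has measure
zero. By Lemma \ref{steady}, we can fix $\delta$, independent of $t$, such that
$\mu(\Omega)\geq9/10$. Let $\tilde\Omega\subset\tilde M_t$ be the preimage of
$\Omega$.

\step3 We claim that for every $y\in\tilde\Omega$,
\begin{equation}\label{plaque}
\operatorname{Area}\Big(\{\exp(zv)y:\ |z|\leq2R\}\cap B(y,r/\sqrt n)\Big)
\leq Cr^2 .
\end{equation}
Define a function $\tau$ on $B(y,r)$ by
\[
\tau=\frac1{b_1}\log\frac{f_1}{f_1(y)}\ \text{ in case (a)},\qquad
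\tau=\frac{f_j-f_j(y)}h\ \text{ in case (b)},
\]
with the principal branch of the logarithm. It is well defined because $h$ is
steady. We have $v\tau=1$. Hence the components $G_l$ of $G=e^{-\tau Q}F$
satisfy $vG_l=0$.

For $l<j$ we have $G_l=f_l$. Next, $d\tau\equiv df_j/h$ modulo
$df_1,\dots,df_{j-1}$. Finally, $dG_l\equiv e^{-\tau b_l}df_l$ modulo
$d\tau,df_1,\dots,df_{l-1}$. Let $i\in J$, $i>j$, and let $l$ run over the
elements of $J\setminus\{j\}$ with $l\leq i$. These congruences give
\[
d\tau\wedge\bigwedge_ldG_l=\pm h^{-1}e^{-\tau\sum_lb_l}\,\omega_i .
\]
Contracting with $v$, we obtain
\[
\bigwedge_ldG_l=\pm h^{-1}e^{-\tau\sum_lb_l}\,i_v\omega_i .
\]
In case (a), $|\tau b_l|\leq|\tau b_1|\leq2\epsilon$, and in case (b), $b_l=0$.
So this form is $(\epsilon_n,r)$-steady at $y$, provided that $\epsilon$ was
chosen small. For $i<j$ the corresponding product is $\omega_i$, which is also
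steady. Thus Lemma \ref{flag} applies to the $n-1$ functions $G_l$,
$l\in J\setminus\{j\}$.

Now let $y'=\exp(zv)y\in B(y,r)$ with $|z|\leq2R$. Then $F(y')=e^{zQ}F(y)$.
This gives $\tau(y')=z$; in case (a) we use \eqref{slow} here. Therefore
$G(y')=F(y)=G(y)$. So $y'$ lies on the level curve through $y$, and
\eqref{plaque} follows from Lemma \ref{flag}.

\step4 By \eqref{almost}, $\mu(\Omega\cap\exp(zv)^{-1}\Omega)\geq1/2$ for all
$|z|\leq R$. By Fubini's theorem, there is $x\in\tilde\Omega$ such that the set
\[
Z=\{z:\ |z|\leq R,\ \exp(zv)x\in\tilde\Omega\}
\]
has area at least $R^2$. The value of $f_j$ at $\exp(zv)x$ is $e^{b_1z}f_1(x)$
in case (a), and $f_j(x)+zh(x)$ in case (b). Since $h(x)\neq0$, and by
\eqref{slow}, the map $z\mapsto\exp(zv)x$ is injective on $|z|\leq R$. Let
$O\subset\tilde\Omega$ be the image of $Z$. Since $|v|\geq\delta$ on $O$,
\begin{equation}\label{lower}
\operatorname{Area}(O)\geq R^2/C=\frac1{C|t|}.
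\end{equation}

\step5 On $O$, the function $\log|f_1|$ varies by at most $1$, and $u_{f_1}$
varies by at most $\Lambda/\delta$. The factor of $f_1$ has modulus at most
$e^{-c_0}$. By the definition of $u_{f_1}$, we obtain
$|\phi-\phi(x)|\leq C\Lambda$ on $O$. A region of $\tilde M_t$ of this form has
volume at most $C\Lambda$. Taking a maximal $(r/C)$-separated subset of $O$, we
cover $O$ by at most $C\Lambda r^{-2n}$ balls $B(y,r/\sqrt n)$ with $y\in O$.
Any two points of $O$ are joined by the flow in time $|z|\leq2R$. So
\eqref{plaque} gives
\[
\operatorname{Area}(O)\leq C\Lambda r^{2-2n}\leq C\big(\log|t|^{-1}\big)^{2n-1}.
\]
For small $t$, this contradicts \eqref{lower}.
\end{proof}

\begin{corollary}\label{rank}
The sheaf $\pi_*T_{\cM/\Delta}$ is free of rank $1$. Thus $h^0(TM_t)=1$ outside
of a discrete subset of $\Delta$.
\end{corollary}

\begin{proof}
This sheaf is coherent and torsion-free on the disc, hence free. Its fiber at
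$0$ injects into $H^0(TM_0)$. By Proposition \ref{drift}, the drift is an
injective linear functional on this fiber. So the rank is at most $1$. The rank
equals $h^0(TM_t)$ outside of a discrete set, and it is positive by
Lemma \ref{euler}.
\end{proof}

\section{The structure of the limit fiber}\label{sec_main}

\begin{theorem}\label{main}
Let $\cM\to T$ be a family of compact complex manifolds of dimension $n\geq3$
over a connected complex manifold. Assume that one fiber is LCK with potential.
Let $M_0$ be any fiber with pseudo-effective canonical bundle.
\begin{description}
\item[(i)] $M_0$ is an elliptic Seifert bundle over a Moishezon orbifold $X_0$.
A flat line bundle on $M_0$ descends to a big line bundle on $X_0$.
\item[(ii)] Let $T$ be a disc. After a finite base change near $0$, there is a
holomorphic family of elliptic curves $E_s$ acting on the fibers $M_s$ with
finite stabilizers. The quotients $X_s$ form a locally trivial family of
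Moishezon orbifolds.
\item[(iii)] Let $T$ be a disc. All but countably many of the fibers which are
LCK with potential are quasi-regular Vaisman.
\end{description}
\end{theorem}

\begin{proof}
{\bf Step 1:} Any two points of $T$ lie in the image of a holomorphic disc, as
one sees by complexifying a real analytic path. So we may assume that
$T=\Delta$, and use the notation of Section \ref{sec_fam}. Part (iii) follows
from Corollary \ref{rank} and Lemma \ref{euler}.

Let $v$ be a generator of $\pi_*T_{\cM/\Delta}$. It is non-zero on every fiber.
For all but countably many $t\in U$, Lemma \ref{euler} gives $\lambda$, $d$ and
$\zeta$, and we have $v_t=b\zeta$ with $b\neq0$. Uncountably many of these
points $(t,\lambda)$ have the same $d$ and lie on the same irreducible curve
$\Sigma\subset\Sp$.

Remove from $\Sigma$ its singular points and the points where
$\dim\cO(\tilde M_t)_\lambda$ jumps. These form a discrete set. Over the
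remaining connected curve, the spaces $\cO(\tilde M_t)_\lambda$ form a vector
bundle whose general fiber is full. The field $v$ acts on it by a holomorphic
endomorphism. This endomorphism is a non-zero scalar at uncountably many
points, so it is multiplication by a holomorphic function $b\not\equiv0$. Let
$\Sigma^\circ$ be the complement of the zeros of $b$, and put $\zeta=v/b$.

The first identity in \eqref{periods} holds at uncountably many points of
$\Sigma^\circ$, hence at all of them. Consequently
$\exp(d\log\lambda\cdot\zeta)$ is independent of the branch of the logarithm.
For the same reason as before, the second identity also holds on
$\Sigma^\circ$.

\step2 We show that $\Sigma$ has a point over $t=0$. By Lemma \ref{growth},
$\Sigma^\circ$ has points with $t$ arbitrarily small, and
$|\lambda|\leq e^{-c_0}$ for $|t|\leq1/2$. By Proposition \ref{drift},
$c(v)\neq0$. For small $t$, Lemma \ref{weight} therefore gives
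\begin{equation}\label{compare}
|c(v)|\cdot\big|\log|\lambda|\big|\leq|b|\leq3|c(v)|\cdot\big|\log|\lambda|\big|
\end{equation}
wherever $b$ is defined.

Take a flow box at a point of $M_0$ where $v\neq0$. It shows that there is
$\delta_0>0$ such that $\exp(zv)\neq\Id$ on $M_t$, for $0<|z|\leq\delta_0$ and
small $t$. On the other hand, $2\pi\I d/b$ is a period of $v$. Hence
$|b|\leq2\pi d/\delta_0$. By \eqref{compare}, $\lambda$ stays in a compact
subset of $\C^*$. Since $\Sigma$ is closed, it has a point over $0$.

\step3 Let $s\mapsto(t(s),\lambda(s))$ parametrize a branch of $\Sigma$ through
this point, and pull the family back to the $s$-disc. By \eqref{compare}, $b$
extends to a holomorphic function with $b(0)\neq0$. So $\zeta=v/b$ is
holomorphic on the new family, and \eqref{periods} holds for $s=0$ by
continuity. Thus the elliptic curves
\[
E_s=\C\big/\big(2\pi\I d\,\Z+d\log\lambda(s)\,\Z\big)
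\]
act on the fibers $M_s$. The field $\zeta$ has no zeros, because $\gamma^d$ has
no fixed points. So the stabilizers are finite.

Let $x\in M_0$ have stabilizer $H$. The torsion points of $E_0$ extend to
torsion sections of the family $E_s$, so $H$ acts on the total space. Linearize
this action at $x$, using $s$ as one of the coordinates. We obtain an
$H$-invariant slice $D\times\{|s|<s_0\}$ transversal to $\zeta$, where
$D\subset\C^{n-1}$ is a ball on which $H$ acts linearly. The action of the
elliptic curves is proper. Hence the quotient $\cX$ is a complex space, and
near the image of $x$
\begin{equation}\label{product}
\cX\cong(D/H)\times\{|s|<s_0\}.
\end{equation}

\step4 By \eqref{periods}, the formula $z\cdot(x,w)=(\exp(z\zeta)x,e^zw)$ lifts
the action of $E_s$ to the flat bundle $L=L_{\lambda(s)}$. So a power of $L$
descends to a line bundle on $\cX$. A holomorphic linear representation of an
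elliptic curve is trivial. Hence all sections of $L^k$ on $M_s$ are invariant.

For general $s$, the space $H^0(M_s,L)$ is full, so it contains $n$
algebraically independent functions. This gives
$h^0(M_s,L^k)\geq\binom{k+n-1}{n-1}$. By semicontinuity, the same holds for all
$s$. Since $\dim X_s=n-1$, the descended bundle is big on every $X_s$, and
$X_s$ is Moishezon.
\end{proof}

\begin{remark}
The fibration $M_0\to X_0$ does not depend on the choices. Indeed, $M_0$ is not
Moishezon, because it carries a flat line bundle with two independent sections.
So it has algebraic dimension $n-1$, and the orbits are the leaves of the
foliation defined by its algebraic reduction.
\end{remark}

\section{An application: plurigenera and Kodaira dimension}\label{sec_kod}

The {\bf plurigenera} of $M$ are the numbers $P_m(M)=h^0(K_M^m)$, $m\geq1$.
They determine the Kodaira dimension $\kappa(M)$.

\begin{definition}
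Let an element of a stabilizer of a Seifert bundle act on the normal space to
the orbit with eigenvalues $e^{2\pi\I a_j}$, where $0\leq a_j<1$. Its {\bf age}
is $\sum a_j$. The bundle satisfies the {\bf Reid--Tai condition} if no age
lies in the interval $(0,1)$.
\end{definition}

This condition holds for free actions. It implies that the stabilizers contain
no reflections and that the base has canonical singularities (\cite{Re}).

We shall use the following known results.

\begin{theorem}\label{known}
Let $\cY\to\Delta$ be a family. Let $\Theta$ be a ${\mathbb Q}$-divisor on
$\cY$ with relative simple normal crossings and coefficients in $[0,1)$. Then
$h^0(Y_s,mK_{Y_s}+\lfloor m\Theta_s\rfloor)$ does not depend on $s$ in each of
the following cases.
\begin{description}
\item[(a)] The morphism is projective (\cite[Theorem 4.2]{HMX}, based on
\cite{BP}; a projective family over a disc is locally induced from a Hilbert
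scheme).
\item[(b)] The fibers are Moishezon and $\lfloor m\Theta\rfloor=0$
(\cite[Theorem 1.2]{RT}, based on \cite{Ta}).
\item[(c)] The fibers are K\"ahler (the preprint \cite[Theorem 1.1]{HL}). \qed
\end{description}
\end{theorem}

\begin{theorem}\label{pluri}
Let $\cM\to T$ be a family of $n$-folds, $n\geq3$, over a connected complex
manifold, and assume that one fiber is LCK with potential. Put
$p_m=\min_tP_m(M_t)$. Let $M_0$ be any fiber. If $K_{M_0}$ is not
pseudo-effective, then $P_m(M_0)=p_m=0$. Otherwise, let $M_0\to X_0$ be the
Seifert bundle of Theorem \ref{main}. Then $P_m(M_0)=p_m$ in each of the
following cases.
\begin{description}
\item[(a)] $M_0$ is LCK with potential.
\item[(b)] $M_0$ satisfies the Reid--Tai condition, or $m=1$.
\item[(c)] $X_0$ is projective, or $n=3$.
\end{description}
\end{theorem}

\begin{proof}
{\bf Step 1:} The first assertion is clear. Assume that $K_{M_0}$ is
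pseudo-effective. The set $\{P_m=p_m\}$ is dense in $T$, so it meets the open
set of fibers with potential. Restrict the family to a disc through $0$ and a
point of this intersection. On the disc, $P_m=p_m$ outside of a discrete set.
It therefore suffices to show that $P_m(M_s)$ is constant near $s=0$ in the
family of Theorem \ref{main} (ii). In case (a), we construct this family from
the $\Z$-cover on which $M_0$ has a potential.

\step2 The curve $E_s$ acts trivially on $H^0(K_{M_s}^m)$. Contraction with
$\zeta^m$ identifies this space with the space of orbifold $m$-canonical forms
on $X_s$. In the charts \eqref{product}, these are the $H$-invariant
$m$-canonical forms on $D$.

Let $\mathcal D=\sum(1-1/m_i)\mathcal D_i$ be the branch divisor of the
orbifold $\cX$. Let $\rho:\cY\to\cX$ be the functorial log resolution of
$(\cX,\mathcal D)$. It commutes with smooth morphisms (\cite{Wl}), so it is a
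product over each chart \eqref{product}. Write
$K_\cY+\Xi=\rho^*(K_\cX+\mathcal D)$, and let $\Theta$ be the positive part of
$\Xi$. Then $\cY$ is a family with Moishezon fibers, and $\Theta$ has relative
simple normal crossings. Its coefficients are smaller than $1$, since orbifold
pairs are klt. The negative part of $\Xi$ is exceptional on each fiber.
Therefore
\[
P_m(M_s)=h^0(Y_s,mK_{Y_s}+\lfloor m\Theta_s\rfloor).
\]

\step3 In case (b) we have $\lfloor m\Theta\rfloor=0$, and
Theorem \ref{known} (b) applies. In case (c) the manifold $Y_0$ is projective;
for $n=3$ this is because it is a smooth Moishezon surface. The nearby fibers
are then K\"ahler, and Theorem \ref{known} (c) applies.

In case (a), take the embedding of $\tilde M_0$ given by Theorem \ref{embed},
with $N$ minimal. Its coordinates lie in a finite-dimensional space
$W(0,\vec\lambda)$. By \eqref{periods}, the field $d\zeta$ generates a
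$\C^*$-action on this space, and $\gamma^d$ acts as the element
$\lambda(0)\in\C^*$. So we may choose the coordinates $z_i$ to be automorphic,
with $(\gamma^d)^*z_i=\lambda(0)^{w_i}z_i$, where the integer $w_i>0$ is the
weight of $z_i$. Put $w=\prod w_i$. The functions $z_i^{dw/w_i}$ are sections
of $L^w$ without common zeros, and they define a finite map
$X_0\to{\mathbb P}^{N-1}$. Hence a power of $L$ descends to an ample bundle on
$X_0$. So $\cX$ and $\cY$ are projective over a neighbourhood of $0$, and
Theorem \ref{known} (a) applies.
\end{proof}

For Vaisman manifolds and the Kodaira dimension, the next statement is the
conjecture made in \cite[Section 6]{OV1}.

\begin{corollary}
Let $M_t$, $t\in\R$, be a smooth family of compact LCK manifolds with
potential. Then all plurigenera of $M_t$, and hence $\kappa(M_t)$, are
constant.
\end{corollary}

\begin{proof}
For surfaces, see \cite{Ii}. Let $n\geq3$. The fibers close to $M_{t_0}$ occur
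near the origin of its Kuranishi family. Apply Theorem \ref{pluri} to a
resolution of each irreducible component of the Kuranishi space. We find that
$P_m$ attains its minimum at the origin. By upper semicontinuity, it is
constant near the origin.
\end{proof}

The last corollary makes no assumption on the limit fibers.

\begin{corollary}\label{cor_all}
Let $\cM\to T$ be as in Theorem \ref{pluri}.
\begin{description}
\item[(i)] If some fiber is LCK with potential and has $\kappa\geq0$, then all
fibers are elliptic Seifert bundles over Moishezon orbifolds.
\item[(ii)] The geometric genus is constant on $T$. If $n=3$, all plurigenera
are constant on $T$.
\item[(iii)] Let $T$ be a disc. If uncountably many fibers are LCK with
potential but not quasi-regular Vaisman, then all fibers have
$\kappa=-\infty$. If uncountably many fibers are regular Vaisman, then all
plurigenera are constant on $T$.
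\end{description}
\end{corollary}

\begin{proof}
In (i), Theorem \ref{pluri} (a) gives $p_m>0$ for some $m$. So
Theorem \ref{main} applies to every fiber. Part (ii) is contained in
Theorem \ref{pluri}. The first half of (iii) follows from
Theorem \ref{main} (iii).

For the second half, let $K_{M_0}$ be pseudo-effective. There are only
countably many $\Z$-covers, so we may choose the set $U$ among the regular
fibers. The description \eqref{product} holds near every point of
$\Sigma^\circ$, and near $s=0$. It shows that triviality of the holonomy of all
orbits is an open and closed condition on the parameter. Since $\Sigma^\circ$
is connected, the orbits in $M_0$ have trivial holonomy. Now apply
Theorem \ref{pluri} (b).
\end{proof}

We expect that the remaining case is no exception.

\begin{conjecture}\label{conj}
The plurigenera are constant in every family over a connected complex manifold
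which has one fiber that is LCK with potential.
\end{conjecture}

By Steps 1 and 2 of the proof of Theorem \ref{pluri}, this conjecture would
follow from Theorem \ref{known} (b) without the hypothesis
$\lfloor m\Theta\rfloor=0$. That is a statement about algebraic spaces, and we
do not prove it here.

\end{document}
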